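\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{specialthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Shape rigidity of one-dimensional tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the shape of a one-dimensional mixed substitution tiling space, or equivalently its inverse sequence of fundamental groups, determines the space up to homeomorphism among all one-dimensional minimal sets of flows, unless it is the shape of a wedge of circles. Each exceptional shape is shared by uncountably many tiling spaces. The same rigidity holds without exception for Toeplitz tiling spaces of any entropy. As applications, we determine which one-dimensional minimal sets of flows are attractors of homeomorphisms of manifolds, and we classify the mixed Chacon spaces with irrational parameter up to shape.
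\end{abstract}

\section*{Introduction}

How much of a tiling space can be seen by algebraic topology? G\"ahler and Maloney \cite{GM} computed the \v{C}ech cohomology of tiling spaces built from a sequence of substitutions, and Rust \cite{Ru} showed that three substitutions on two letters already produce uncountably many cohomology groups. Even so, cohomology does not classify these spaces. The Thue--Morse and period doubling spaces have the same cohomology and are not homeomorphic, and such examples have led to the study of non-abelian invariants built from the fundamental groups of approximants \cite{GLS}.

Complete invariants are known. They are due to Barge, Jacklitch and Vago \cite{BJV} and Barge and Diamond \cite{BD} for substitutions, and to Clark and Hunton \cite{CH2} in general. All of them involve \emph{positive} homomorphisms between free groups, so they retain the combinatorics of the tilings. Forgetting positivity leaves a bare inverse sequence of free groups. This is the \emph{shape} of the space, from which the cohomology and the invariants of \cite{GLS} are derived. Shape is not a complete invariant: all Sturmian spaces have the shape of a wedge of two circles, yet they fall into uncountably many homeomorphism classes \cite{Fo,BW}. Our main theorem says that for mixed substitutions this is the only kind of failure.

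A \emph{flow space} is the suspension of a minimal homeomorphism of a Cantor set. These are the one-dimensional minimal sets of flows, other than closed orbits \cite{AM}. A \emph{tiling space} is a flow space that comes from a subshift. We call $\Omega$ \emph{shape rigid} if every shape equivalence from a flow space to $\Omega$ is induced by a homeomorphism. The \emph{rank} of $\Omega$ is the least $r$ such that every map from $\Omega$ to a graph factors, up to homotopy, through a graph with first Betti number at most $r$. The rank is finite for primitive recognisable mixed substitution systems, for minimal subshifts of linear complexity, and for all systems of finite topological rank.

\begin{specialthm}\label{main}
Let $\Omega$ be a tiling space of finite rank $r$. Then $r\geq 2$, and exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\Omega$ has the shape of a wedge of $r$ circles. Uncountably many pairwise non-homeomorphic tiling spaces have this shape.
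\item[(ii)] $\Omega$ is shape rigid.
\end{enumerate}
In particular, $\Omega$ is shape rigid whenever $\check H^1(\Omega)$ is not finitely generated.
\end{specialthm}

Thus no other flow space, of any rank or entropy, has the shape of the Thue--Morse space or of one of Rust's spaces. The method is not confined to finite rank.

\begin{specialthm}\label{toeplitz}
The tiling space of every non-periodic Toeplitz subshift is shape rigid.
\end{specialthm}

By contrast, the ordered cohomology of a Toeplitz subshift does not even detect whether its entropy is zero \cite{Su}. In both theorems the homeomorphism is unique up to isotopy, so the mapping class group of $\Omega$ equals its group of shape self-equivalences.

One-dimensional hyperbolic attractors were described by Williams \cite{Wi}. Without hyperbolicity, G\"unther \cite{Gu} found a solenoid that is not an attractor, Kato \cite{Ka} characterised attractors among compacta, and Clark and Hunton \cite{CH1} studied tiling spaces as attractors in codimension one. Rigidity turns the shape obstruction into an explicit list.

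\begin{specialthm}\label{attractor}
A flow space is homeomorphic to an attractor of a homeomorphism of a manifold if and only if it has the shape of a graph, or is homeomorphic to the tiling space of a single primitive substitution, or is homeomorphic to the $q$-adic solenoid for some $q\geq2$.
\end{specialthm}

The idea behind rigidity is as follows. A strictly decreasing chain of subgroups of bounded rank in a free group has Stallings graphs with longer and longer unbranched segments. Any flow space with the given shape is forced to run through these segments, and a minimal subshift is determined by any infinite set of its words. The growth of such graphs is also the starting point of Mutanguha's work on free group endomorphisms \cite{Mu}. Chains of subgroups generated by return words are studied in \cite{AC,GGLS}.

In Section \ref{sec:back} we recall shape and explain how to straighten a map from a flow space to a graph. In Section \ref{sec:thin} we introduce \emph{thin} tiling spaces and show that the spaces of Theorems \ref{main}(ii) and \ref{toeplitz} are thin. In Section \ref{sec:rigid} we prove that thin spaces are shape rigid. Section \ref{sec:attr} treats attractors, and Section \ref{sec:chacon} returns to Rust's examples.

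\section{Background}\label{sec:back}

\subsection{Flow spaces and shape}

Graphs are finite and connected, with edges of length one. The rank of a graph is its first Betti number. Homotopies need not fix base points.

Let $\Omega$ be the suspension of a minimal homeomorphism $T$ of a Cantor set $X$. We regard $X$ as a subset of $\Omega$, write the flow as $p+t$, and let $\theta\colon\Omega\to\R/\Z$ be the natural map. The orbits, or \emph{leaves}, are the path components of $\Omega$, and none is periodic. So for every map $w\colon\Omega'\to\Omega$ of flow spaces there is a unique continuous function $\alpha_w$ with
\[ w(p+t)=w(p)+\alpha_w(p,t). \]
Since $\theta w$ is uniformly continuous, $|\alpha_w(p,t)|\leq L|t|+L$ for some $L$.

We refer to \cite{MS} for shape theory. Write $[Y,P]$ for the set of homotopy classes of maps. A \emph{shape morphism} $\Phi\colon Y\to Z$ of compact metric spaces is a family of functions $\Phi^*\colon[Z,P]\to[Y,P]$, indexed by polyhedra $P$, which commutes with composition by maps $P\to P'$. It is an \emph{equivalence} if every $\Phi^*$ is bijective. Every map induces a shape morphism. If $Z=\varprojlim Z_n$ and $P$ is a polyhedron or an ANR, then
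\begin{equation}\label{cont}
[Z,P]=\varinjlim\,[Z_n,P].
\end{equation}
Two inverse limits of graphs have the same shape exactly when the inverse sequences are isomorphic in the pro-homotopy category.

Rank is a shape invariant. By (\ref{cont}), an inverse limit of graphs of rank at most $r$ has rank at most $r$. We call a flow space \emph{stable} if it has the shape of a graph.

\subsection{Presentations and folding}

A map of oriented graphs is \emph{positive} if it takes each edge isometrically onto an edge, preserving orientation. A locally injective positive map is an \emph{immersion}. A \emph{projection} is a surjection $\pi\colon\Omega\to\Gamma$ onto an oriented graph which carries each arc $x+[0,1]$, $x\in X$, over one edge, at unit speed and in the positive direction.

\begin{definition}
A \emph{presentation} of $\Omega$ is an identification $\Omega=\varprojlim\Gamma_n$ in which the bonding maps $\varphi_{n,m}\colon\Gamma_m\to\Gamma_n$ are positive and the canonical maps $\pi_n\colon\Omega\to\Gamma_n$ are projections.
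\end{definition}

A clopen partition of $X$ defines a graph whose vertices are the atoms, with an edge from $U$ to $V$ when $TU$ meets $V$. A refining sequence of partitions with mesh tending to zero gives a presentation. For any presentation, every projection is the composite of $\pi_m$ with a positive map once $m$ is large.

By Stallings folding \cite{St}, a positive map $\Gamma'\to\Gamma$ factors uniquely as
\[ \Gamma'\xrightarrow{\;q\;}C\xrightarrow{\;j\;}\Gamma, \]
where $j$ is an immersion and $q$ is a composite of folds. Each fold identifies two edges with the same initial vertex or the same terminal vertex. The map $q$ is surjective and $\pi_1$-surjective, and $j$ is $\pi_1$-injective. So $q$ is a homotopy equivalence if $jq$ is $\pi_1$-injective.

An \emph{unbranched segment} is an edge path which repeats no edge and whose interior vertices have valence two. A graph of rank $r\geq2$ with no vertex of valence one is a union of at most $3r-3$ unbranched segments.

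\subsection{Lines and straightening}

A \emph{line} in $\Gamma$ is a locally injective unit-speed path $\ell\colon\R\to\Gamma$. The lines form a compact space $\mathcal L(\Gamma)$ with the flow $(\ell+t)(s)=\ell(s+t)$. The \emph{reverse} of $\ell$ is $s\mapsto\ell(-s)$.

Given $g\colon\Omega\to\Gamma$ and $p\in\Omega$, let $g_p$ be a lift of the path $t\mapsto g(p+t)$ to the universal cover $\widetilde\Gamma$. By compactness, $d(g_p(s),g_p(t))\leq L|s-t|+L$ for some $L$. We call $g$ \emph{taut} if, for some $L$ and all $p,s,t$, we also have
\[ d(g_p(s),g_p(t))\geq |s-t|/L-L. \]
Tautness depends only on the homotopy class of $g$. Projections, including $\theta$, are taut. If $a$ is any map of graphs and $ag$ is taut, then $g$ is taut, because $a$ lifts to a coarsely Lipschitz map.

If $g$ is taut, then $g_p$ is a quasi-geodesic in a tree. It therefore lies at uniformly bounded Hausdorff distance from a unique bi-infinite geodesic. Orient this geodesic from $g_p(-\infty)$ to $g_p(+\infty)$, put its origin at the point nearest to $g_p(0)$, and project it to $\Gamma$. We denote the resulting line by $g^\sharp(p)$, and we put $M(g)=g^\sharp(\Omega)$.

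\begin{lem}\label{straight}
Let $g\colon\Omega\to\Gamma$ be taut. Then $g^\sharp\colon\Omega\to\mathcal L(\Gamma)$ is continuous, and the following hold.
\begin{enumerate}
\item[(a)] The map $p\mapsto g^\sharp(p)(0)$ is homotopic to $g$.
\item[(b)] $M(g)$ is a minimal set of the flow on $\mathcal L(\Gamma)$.
\item[(c)] If $g'\simeq g$, then $g'^\sharp(p)=g^\sharp(p)+\tau(p)$ for a continuous function $\tau$. In particular $M(g')=M(g)$.
\item[(d)] $g$ is homotopic into a subgraph if and only if that subgraph contains all the lines of $M(g)$.
\item[(e)] If $j\colon\Gamma\to\Gamma'$ is an immersion, then $(jg)^\sharp(p)=j\circ g^\sharp(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $N$ there is $K$, independent of $p$, such that the part of the geodesic within distance $N$ of its origin lies on the segment from $g_p(-K)$ to $g_p(K)$. This segment and the point $g_p(0)$ vary continuously with $p$, so $g^\sharp$ is continuous. Sliding $g_p(0)$ to the origin proves (a).

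Nearest-point projection maps $g_p$ onto the whole geodesic, so $g^\sharp$ maps each leaf onto an orbit. As leaves are dense, (b) follows. A homotopy moves each $g_p$ by a bounded amount. It therefore fixes the geodesic and moves its origin continuously, which gives (c).

One direction of (d) follows from (a). For the other, if $g$ takes values in a subgraph, then $g_p$ lies in a subtree covering that subgraph, and so does the geodesic. Finally, an immersion lifts to an isometric embedding of trees, which gives (e).
\end{proof}

For a projection $\pi$ we have $\pi^\sharp(p)(t)=\pi(p+t)$, so $\pi^\sharp$ commutes with the flows. Given a presentation, put $\Omega_n=M(\pi_n)$. This is the suspension of a minimal, possibly finite, subshift on the edges of $\Gamma_n$, and $\Omega=\varprojlim\Omega_n$. The space $\Omega$ is a tiling space if and only if $\pi_n^\sharp$ is injective for large $n$.

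\section{Thin Tiling Spaces}\label{sec:thin}

\begin{definition}
A projection $\pi\colon\Omega\to\Gamma$ is \emph{thin} if, for every $L$, it factors as $\pi=j\sigma$, where $\sigma\colon\Omega\to C$ is a projection, $j$ is an immersion, and $C$ contains an unbranched segment of length $L$. A tiling space is \emph{thin} if it has a presentation all of whose projections are thin.
\end{definition}

\subsection{Flow spaces of finite rank}

We first show that the rank, although defined up to homotopy, is attained by a presentation.

\begin{prop}\label{present}
A flow space $\Omega$ of finite rank $r$ has a presentation $(S_n)$ in which every $S_n$ has rank $r$ and every bonding map is $\pi_1$-injective.
\end{prop}

\begin{proof}
Take any presentation $(\Gamma_n)$ and fix $n$. Up to homotopy, $\pi_n$ factors through a graph of rank at most $r$. So $\pi_n$ lifts to a covering space of $\Gamma_n$ whose fundamental group has rank at most $r$. The image $S$ of the lift is a finite connected subgraph of this cover, so it has rank at most $r$, and the lift is a projection $\Omega\to S$. For large $m$ the bonding map therefore factors as $\Gamma_m\to S\to\Gamma_n$. Passing to a subsequence and keeping only the intermediate graphs, we obtain a presentation $(S_n)$ by graphs of rank at most $r$.

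Suppose that $S_{n+1}$ has rank less than $r$, or that $S_{n+1}\to S_n$ is not $\pi_1$-injective. Since finitely generated free groups are Hopfian, the image of $\pi_1(S_{n+1})$ then has rank less than $r$. So $\pi_n$ factors up to homotopy through a graph of rank less than $r$. If this happened for infinitely many $n$, then $\Omega$ would have rank less than $r$, by (\ref{cont}). We may thus discard finitely many terms to finish the proof.
\end{proof}

For the rest of this subsection fix such a presentation. For $n<m$, fold the bonding map as
\[ S_m\xrightarrow{\;q\;}C_{n,m}\xrightarrow{\;j\;}S_n. \]
Here $q$ is a homotopy equivalence, so $C_{n,m}$ has rank $r$. Also $q\pi_m$ is a projection, so every vertex of $C_{n,m}$ has an incoming and an outgoing edge.

The next result is a form of the theorem of Downarowicz and Maass \cite{DM}, with a hypothesis on shape in place of their hypothesis on Bratteli diagrams. It is needed here mainly for Theorem \ref{attractor}.

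\begin{prop}\label{expansive}
A flow space of rank one is a solenoid. A flow space of finite rank $r\geq2$ is a tiling space. Every tiling space has rank at least two.
\end{prop}

\begin{proof}
Each $S_n$ contains a line, so $r\geq1$. If $r=1$, then the $S_n$ are circles and $\Omega$ is a solenoid. In this case no $\pi_n^\sharp$ is injective, so $\Omega$ is not a tiling space.

Let $r\geq2$. Some $\Omega_n$ is not a periodic orbit, since otherwise $\Omega$ would be an inverse limit of circles. Fix such an $n$, let $m>n$, and write $C=C_{n,m}$.

The map $q$ is injective on lines of $\Omega_m$. Indeed, two lines with the same image have lifts with the same image in $\widetilde C$, since $q$ is an isomorphism on $\pi_1$. These lifts stay at bounded distance, because $q$ lifts to a quasi-isometry. They therefore differ by a time shift, and the shift is zero because their common image is injective. So we may identify $\Omega_m$ with a set of lines in $C$.

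Let $\ell\in\Omega_n$ pass through a vertex at time $0$. For $t\in\Z$, let $V_t(\ell)$ be the set of positions in $C$, at time $t$, of the lines of $\Omega_m$ over $\ell$. Since $j$ is an immersion, such a line is determined by its position at any one time. So $|V_t(\ell)|$ is the size of the fibre over $\ell$. By compactness, $V_0(\ell')\subset V_0(\ell)$ for all $\ell'$ near $\ell$. The size of the fibre is thus upper semicontinuous and shift invariant. By minimality it is a constant $K$, and $V_0$ is locally constant. Say that $V_0(\ell)$ depends only on $\ell|_{[-N,N]}$.

An infinite subshift has an asymptotic pair. So there are $\ell,\ell'\in\Omega_n$ which agree on $(-\infty,0]$ and then follow different edges. We have $V_{-N}(\ell)=V_{-N}(\ell')$, and uniqueness of lifting gives $V_0(\ell)=V_0(\ell')$. Each of these $K$ vertices has at least two outgoing edges. Hence
\[ K\leq\sum_{v\in C}(\operatorname{outdeg}(v)-1)=r-1. \]
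This bound is independent of $m$, and fibre sizes multiply under composition. So $\Omega_{m+1}\to\Omega_m$ is bijective for all large $m$, and then $\pi_m^\sharp$ is injective.
\end{proof}

\begin{prop}\label{finitethin}
A tiling space of finite rank which is not stable is thin.
\end{prop}

\begin{proof}
Fix $n$. Folding the composite $S_{m+1}\to S_m\to C_{n,m}$ gives a surjective immersion $C_{n,m+1}\to C_{n,m}$. So the number of edges of $C_{n,m}$ is non-decreasing in $m$.

Suppose this number is eventually constant. Then, for large $m$, the immersion is bijective on edges. It is also bijective on vertices, as the two graphs have the same Euler characteristic. Hence $S_{m+1}\to S_m$ is a homotopy equivalence for all large $m$, and $\Omega$ is stable, contrary to hypothesis.

The number of edges therefore tends to infinity. Since $C_{n,m}$ is a union of at most $3r-3$ unbranched segments, the length of the longest one tends to infinity. The factorisations $\pi_n=j\circ(q\pi_m)$ show that $\pi_n$ is thin.
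\end{proof}

\subsection{Toeplitz tiling spaces}

Recall that a non-periodic Toeplitz subshift is a minimal subshift which factors onto an odometer with some fibre a single point.

\begin{prop}\label{toeplitzthin}
Every projection of a Toeplitz tiling space is thin.
\end{prop}

\begin{proof}
Let $\pi\colon\Omega\to\Gamma$ be a projection and let $L\geq 1$. Take $x\in X$ which is alone in its fibre. The preimages of cosets of open subgroups of the odometer give a neighbourhood basis at $x$. So there are $N>L$ and a clopen set $Z$ such that $Z,TZ,\ldots,T^{N-1}Z$ partition $X$, $T^NZ=Z$, and the path $\pi(z+[0,L])$ is the same for all $z\in Z$.

The paths $\pi(z+[0,N])$, $z\in Z$, form a finite set of loops at one vertex. Let $R$ be a wedge of circles of length $N$, one for each of these loops. Then $\pi$ is the composite of a projection $\Omega\to R$ and a positive map $R\to\Gamma$. Fold the latter as $R\to C\to\Gamma$.

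There is an obvious positive map from $R$ to the cycle of length $N$. It descends to $C$, since each fold identifies edges with the same initial or terminal vertex. The first $L$ edges of all the circles are identified in $C$, because they begin at one vertex and have one image in $\Gamma$. So exactly one edge of $C$ lies over each of the first $L$ edges of the cycle. These edges form an unbranched segment of length $L$.
\end{proof}

\section{Shape Rigidity}\label{sec:rigid}

\subsection{Realising shape equivalences}

The first lemma shows that a thin projection has a set of lines which depends only on shape.

\begin{lem}\label{key}
Let $\Phi\colon\Omega'\to\Omega$ be a shape equivalence of flow spaces and let $\pi\colon\Omega\to\Gamma$ be a thin projection. Suppose that $g\in\Phi^*[\pi]$ is taut. Then $M(g)$ is equal to $M(\pi)$ or to its reverse.
\end{lem}

\begin{proof}
Given $L$, write $\pi=j\sigma$ as in the definition of thinness, with $\sigma\colon\Omega\to C$. Choose $k\in\Phi^*[\sigma]$. Then $jk\simeq g$, so $k$ is taut.

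The lines of $M(\sigma)$ cover $C$. By Lemma \ref{straight}(d), $\sigma$ is not homotopic into a proper subgraph. The same is true of $k$, because $\Phi^*$ is bijective and commutes with the inclusions of subgraphs. The lines of the minimal set $M(k)$ sweep out a connected subgraph, so by Lemma \ref{straight}(d) they too cover $C$.

A line which crosses one edge of an unbranched segment runs through all of it. So both $M(\sigma)$ and $M(k)$ contain a line through the segment of length $L$, in one direction or the other. Applying $j$ and Lemma \ref{straight}(c),(e), we find a line of $M(g)$ which agrees on $[-L/2,L/2]$ with a line of $M(\pi)$ or of its reverse. Let $L\to\infty$. By compactness, $M(g)$ meets $M(\pi)$ or its reverse. Minimal sets which meet are equal.
\end{proof}

\begin{lem}\label{unique}
Let $\pi\colon\Omega\to\Gamma$ be a projection with $\pi^\sharp$ injective. Let $w_0,w_1\colon\Omega'\to\Omega$ be maps such that $\pi w_0$ and $\pi w_1$ are taut and homotopic. Then $w_1(p)=w_0(p)+\tau(p)$ for a continuous function $\tau$. In particular $w_0\simeq w_1$.
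\end{lem}

\begin{proof}
The path $t\mapsto\pi w_i(p+t)$ moves along the line $\pi^\sharp(w_i(p))$, and by tautness it runs from one end of this line to the other. So $(\pi w_i)^\sharp(p)$ is $\pi^\sharp(w_i(p))$ or its reverse. Lines of $M(\pi)$ are positively directed and their reverses are not. By Lemma \ref{straight}(c), the same alternative therefore holds for $i=0$ and $i=1$, and $\pi^\sharp(w_1(p))=\pi^\sharp(w_0(p))+\tau(p)$ with $\tau$ continuous. Now use that $\pi^\sharp$ is injective and commutes with the flows.
\end{proof}

\begin{thm}\label{thinrigid}
Let $\Omega$ be a thin tiling space. Every shape equivalence $\Phi\colon\Omega'\to\Omega$ from a flow space is induced by a homeomorphism, which is unique up to isotopy.
\end{thm}

\begin{proof}
Take a presentation of $\Omega$ with thin projections $\pi_n$, and choose $g_n\in\Phi^*[\pi_n]$. The natural map $\theta'\colon\Omega'\to\R/\Z$ is the image under $\Phi^*$ of some class. By (\ref{cont}), for all large $n$ it is homotopic to a composite $ag_n$. Since $\theta'$ is taut, so is $g_n$. Discarding finitely many terms, we assume that every $g_n$ is taut and every $\pi_n^\sharp$ is injective.

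\emph{A map inducing $\Phi$.} By Lemma \ref{key}, there is a continuous map $u_n\colon\Omega'\to\Omega$ such that $\pi_n^\sharp u_n$ is $g_n^\sharp$ or its reverse. By Lemma \ref{straight}(a), $\pi_nu_n\simeq g_n$. For every $m$ we have
\[ \pi_1u_m=\varphi_{1,m}\pi_mu_m\simeq\varphi_{1,m}g_m\simeq g_1\simeq\pi_1u_1, \]
so $u_m\simeq u_1$ by Lemma \ref{unique}. Thus $u=u_1$ satisfies $\pi_mu\simeq g_m$ for all $m$. By (\ref{cont}), $u$ induces $\Phi$.

\emph{Monotonicity on leaves.} Put $\alpha=\alpha_u$. Since $\pi_1u$ is taut, there is $K>0$ such that $\alpha(p,K)\neq0$ for all $p$. The sign of $\alpha(p,K)$ is constant, as $\Omega'$ is connected. Define
\[ v(p)=u(p)+\frac1K\int_0^K\alpha(p,s)\,ds. \]
Then $v\simeq u$, and
\[ v(p+t)=u(p)+\frac1K\int_t^{t+K}\alpha(p,s)\,ds. \]
The derivative of the last term with respect to $t$ is $\alpha(p+t,K)/K$, which has constant sign and is bounded away from zero. So $v$ maps each leaf bijectively onto a leaf. Its image is compact and contains a leaf, so $v$ is surjective.

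\emph{Injectivity.} Suppose that $v(p)=v(p')$. Take a presentation of $\Omega'$ with projections $\pi'_k\colon\Omega'\to\Gamma'_k$. Since $v$ induces a shape equivalence, $\pi'_k\simeq a_kv$ for some map $a_k\colon\Omega\to\Gamma'_k$. The paths $t\mapsto a_kv(p+t)$ and $t\mapsto a_kv(p'+t)$ differ by an increasing reparametrisation fixing $0$. Hence $(a_kv)^\sharp(p)=(a_kv)^\sharp(p')$. By Lemma \ref{straight}(c), there are real numbers $s_k$ with
\[ \pi'^\sharp_k(p')=\pi'^\sharp_k(p)+s_k. \]
By Proposition \ref{expansive}, $\Omega$ does not have rank one, so neither does $\Omega'$. Therefore $\Omega'$ is not an inverse limit of circles, and $M(\pi'_k)$ has no periodic line once $k$ is large. For such $k$ the number $s_k$ is unique. Applying a bonding map shows that $s_{k+1}=s_k$. Thus $p'=p+s$ for some $s$, and monotonicity gives $p'=p$. So $v$ is a homeomorphism.

\emph{Uniqueness.} Let $w_0,w_1$ be homeomorphisms inducing $\Phi$. By Lemma \ref{unique}, $w_1=w_0+\tau$ with $\tau$ continuous, hence bounded. The maps $w_0+s\tau$, $0\leq s\leq1$, are strictly monotone and onto along leaves, and they all induce the same bijection between the sets of leaves. They form an isotopy.
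\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{toeplitz}}

Theorem \ref{toeplitz} follows from Proposition \ref{toeplitzthin} and Theorem \ref{thinrigid}.

\begin{proof}[Proof of Theorem \ref{main}]
We have $r\geq2$ by Proposition \ref{expansive}. If $\Omega$ is not stable, then it is shape rigid by Proposition \ref{finitethin} and Theorem \ref{thinrigid}. This applies when $\check H^1(\Omega)$ is not finitely generated. If $\Omega$ is stable, then it has the shape of a graph of rank $r$, and so of a wedge $R$ of $r$ circles. It remains to find uncountably many homeomorphism types with the shape of $R$. This will also show that (i) and (ii) exclude each other.

Consider the Arnoux--Rauzy spaces on $r$ letters. They are generated by the substitutions $\mu_i$ given by $a_i\mapsto a_i$ and $a_j\mapsto a_ja_i$ for $j\neq i$, with each $\mu_i$ used infinitely often. By \cite[Section 3]{Ru}, such a space is an inverse limit of Barge--Diamond complexes, and up to homotopy each bonding map sends the subcomplex of vertex edges into a tree. Collapsing this subcomplex gives $R$. So the inverse sequence is isomorphic, in the pro-homotopy category, to a sequence of copies of $R$ with bonding maps $\mu_i$. These are automorphisms of the free group. Hence the projection $\pi\colon\Omega\to R$ which reads off the letters is a shape equivalence.

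Let $w\colon\Omega'\to\Omega$ be a homeomorphism between two such spaces. Then $\pi w\simeq a\pi'$ for some map $a\colon R\to R$, so $M(\pi)$ is $M(a\pi')$ or its reverse. There are only countably many homotopy classes of maps $a$. Each homeomorphism class therefore contains only countably many of the uncountably many Arnoux--Rauzy subshifts.
\end{proof}

For a primitive recognisable mixed substitution system on $d$ letters, the tiling space is an inverse limit of Barge--Diamond complexes of rank at most $d^2-d+1$ \cite{Ru}. Theorem \ref{main} then takes the following algebraic form.

\begin{cor}
Let $\Omega$ and $\Omega'$ be the aperiodic tiling spaces of two primitive recognisable mixed substitution systems. Let $G_i$ and $G'_j$ be the fundamental groups of their Barge--Diamond complexes. Suppose that $\Omega$ is not stable. Then $\Omega$ and $\Omega'$ are homeomorphic if and only if there are increasing sequences of indices and group homomorphisms
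\[ G_{i_1}\longleftarrow G'_{j_1}\longleftarrow G_{i_2}\longleftarrow G'_{j_2}\longleftarrow\cdots \]
such that the composite of any two consecutive arrows is conjugate to the corresponding bonding homomorphism. \qed
\end{cor}

No positivity is required of these homomorphisms.

\section{Attractors}\label{sec:attr}

A compact subset $K$ of a manifold is an \emph{attractor} of a homeomorphism $f$ if it has a relatively compact open neighbourhood $U$ with $f(\overline U)\subset U$ and $\bigcap_{k\geq0}f^k(U)=K$. We write $\varprojlim(\Gamma,h)$ for the inverse limit of a single map $h\colon\Gamma\to\Gamma$. The following observation is standard; compare \cite{Gu,Ka}.

\begin{lem}\label{stationary}
A flow space which is an attractor has the shape of $\varprojlim(\Gamma,h)$ for some graph $\Gamma$.
\end{lem}

\begin{proof}
By (\ref{cont}), the inclusion $\Omega\to U$ is homotopic to $b\pi$, where $\pi\colon\Omega\to\Gamma$ is a projection. Extend $\pi$ to a neighbourhood $V$ of $\Omega$ on which $b\pi$ is still homotopic to the inclusion into $U$. Choose $k$ with $f^k(U)\subset V$ and put $a=\pi f^k\colon U\to\Gamma$. Then $ba\simeq f^k$, so the inverse sequences $(U,f^k)$ and $(\Gamma,ab)$ are isomorphic in the pro-homotopy category. The first is isomorphic to the neighbourhood basis $(f^{ki}(U))_i$, which represents the shape of $\Omega$.
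\end{proof}

We use two further results from the literature.

\begin{thm}[Mutanguha \cite{Mu}]\label{mut}
Let $\psi$ be an injective, non-surjective endomorphism of a free group $G$ of finite rank $r\geq2$. There are a graph $\Gamma$ with fundamental group $G$ and a possibly empty or disconnected subgraph $\Gamma_0$, whose components have rank less than $r$, with the following property. Let $Y$ be the tree obtained from $\widetilde\Gamma$ by collapsing each component of the preimage of $\Gamma_0$. Then there is a locally injective $\psi$-equivariant map $\kappa\colon Y\to Y$, taking edges to edge paths, such that the length of $\kappa^n(e)$ is unbounded for every edge $e$.
\end{thm}

\begin{thm}[Durand--Ormes--Petite \cite{DOP}]\label{dop}
An expansive minimal Cantor system which is conjugate to its first return system on a proper clopen subset is conjugate to a primitive substitution subshift.
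\end{thm}

\begin{prop}\label{selfsim}
Suppose that a flow space $\Omega$ has the shape of $\varprojlim(\Gamma,h)$ for some graph $\Gamma$. Then $\Omega$ is stable, or is homeomorphic to a primitive substitution tiling space or to a $q$-adic solenoid.
\end{prop}

\begin{proof}
Choose $(\Gamma,h)$ so that the rank $r$ of $\Gamma$ is least. If $h^k\simeq ba$ factors through a graph $\Gamma'$, then $\Omega$ has the shape of $\varprojlim(\Gamma',ab)$. So no power of $h$ factors through a graph of smaller rank. In particular $h$ is $\pi_1$-injective. Let $\pi\colon\Omega\to\Gamma$ correspond to the first coordinate of the inverse limit. By (\ref{cont}), $\pi$ does not factor through a graph of smaller rank either, so $\Omega$ has rank $r$.

Assume that $\Omega$ is not stable, so that $h$ is not $\pi_1$-surjective. If $r=1$, then $\Omega$ is a solenoid with $\check H^1(\Omega)\cong\Z[1/q]$, where $q\geq2$ is the absolute value of the degree of $h$. By Pontryagin duality it is the $q$-adic solenoid.

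Let $r\geq2$, so that $\Omega$ is a tiling space by Proposition \ref{expansive}. The shift of the inverse limit gives a shape self-equivalence of $\Omega$. By Theorem \ref{main} it is induced by a homeomorphism $f$, and
\[ \pi f\simeq h\pi. \]
The maps $\pi f^{-k}$ correspond to the remaining coordinates, so $\theta f^k\simeq a\pi$ for some $k$ and $a$. As $f^k$ is a homeomorphism, $\theta f^k$ is taut. Hence $\pi$ is taut.

\emph{The homeomorphism $f$ expands the leaves.} Replace $\Gamma$ by the homotopy equivalent graph of Theorem \ref{mut}, and let $c\colon\widetilde\Gamma\to Y$ be the collapse. The map $\kappa$ is injective and $Y$ has finitely many orbits of edges. After replacing $h$, $f$ and $\kappa$ by a common power, we may therefore assume that $\kappa$ at least doubles distances between vertices.

For an arc $J$ of a leaf, lift $\pi|_J$ to $\widetilde\Gamma$ and let $\delta(J)$ be the distance in $Y$ between the images of its endpoints. Since $\pi$ is not homotopic into a component of $\Gamma_0$, the lines of $M(\pi)$ do not lie in $\Gamma_0$. By minimality they cross edges outside $\Gamma_0$ with bounded gaps. Together with tautness, this gives a constant $L$ such that
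\[ |J|/L-L\leq\delta(J)\leq L|J|+L\quad\text{for all arcs }J. \]
Let $\tilde h$ be the $\psi$-equivariant lift of $h$. The maps $c\tilde h$ and $\kappa c$ are both $\psi$-equivariant, so they are a bounded distance apart. The homotopy from $\pi f$ to $h\pi$ lifts with bounded tracks. Hence there is $B$ with $\delta(fJ)\geq2\delta(J)-B$ for all $J$, and so
\[ \delta(f^kJ)-B\geq2^k(\delta(J)-B). \]
Choose $R$ with $R/L-L\geq B+1$. Then $|f^kJ|\geq(2^k-L)/L$ whenever $|J|\geq R$.

\emph{Self-induction.} Choose a non-empty clopen set $Z\subset X$ whose return times lie between $R$ and some $R'$. Take an even $k$ so large that $F=f^k$ maps every arc of length at least $R$ onto an arc longer than $2R'+2$. The map $F$ preserves the orientation of leaves.

Using flow boxes and a clopen partition of $Z$, choose a continuous function $t\colon Z\to[0,R'+1]$ such that $\iota(z)=F(z)+t(z)$ lies in $Z$. The map $\iota$ is injective and preserves order along leaves. Its image is compact, and it is open in $Z$ because $F$ is an open map. Consecutive points of $\iota(Z)$ are more than $R'$ apart, so $\iota(Z)\neq Z$.

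Thus the first return system on $Z$ is conjugate to its own first return system on the proper clopen set $\iota(Z)$. It is expansive, as $\Omega$ is a tiling space, and its suspension is homeomorphic to $\Omega$. Theorem \ref{dop} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attractor}]
Necessity follows from Lemma \ref{stationary} and Proposition \ref{selfsim}. Conversely, every finite-dimensional compactum with the shape of a finite polyhedron is an attractor of a flow on a manifold \cite{GS}, and hence of its time-one map. A $q$-adic solenoid is the inverse limit of a single map of a graph, and so is a primitive substitution tiling space \cite{AP}. Every such inverse limit is an attractor of a homeomorphism of a Euclidean space \cite{Ka}.
\end{proof}

\section{The Mixed Chacon Spaces}\label{sec:chacon}

Rust's examples \cite[Section 4]{Ru} use the substitutions
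\[
\psi_0\colon a\mapsto aabba,\ b\mapsto b,\qquad
\psi_1\colon a\mapsto aab,\ b\mapsto bba,\qquad
\psi_2\colon a\mapsto a,\ b\mapsto bbaab.
\]
For an irrational $3$-adic integer $\alpha$, let $\Omega_\alpha$ be the tiling space directed by the digits of $\alpha$. Rust proves that this system is primitive and recognisable, and that there is an exact sequence
\[ 0\to A_\alpha\to\check H^1(\Omega_\alpha)\to\Z\to0. \]
The group $A_\alpha$ consists of the classes given by integer weights on the supertiles of some level, and it is not finitely generated. Let $z$ count the $a$-tiles, and let $w$ count the $b$-tiles minus the $a$-tiles. His generators for $A_\alpha$, which come from Goodearl and Rushing, show that
\[ A_\alpha=\{xw+yz : x,y\in\Z[1/3],\ x+\alpha y\in\Z_3\}. \]

We can now give an analogue, for shape, of Fokkink's classification of Sturmian spaces.

\begin{thm}
For irrational $\alpha,\beta\in\Z_3$ the following are equivalent.
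\begin{enumerate}
\item[(i)] $\Omega_\alpha$ and $\Omega_\beta$ have the same shape.
\item[(ii)] $\Omega_\alpha$ and $\Omega_\beta$ are homeomorphic.
\item[(iii)] The digit sequences of $\alpha$ and $\beta$ agree after deleting finitely many initial digits from each, and possibly exchanging the digits $0$ and $2$ in one of them.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} gives the equivalence of (i) and (ii). By recognisability, deleting a digit does not change the homeomorphism type. Exchanging $a$ and $b$ exchanges $\psi_0$ and $\psi_2$ and fixes $\psi_1$. So (iii) implies (ii).

Assume (ii). Define $\chi_\alpha(xw+yz)=x+\alpha y$. If $\alpha\equiv c_n\pmod{3^n}$ with $c_n\in\Z$, then $z-c_nw$ is divisible by $3^n$ in $A_\alpha$. So every homomorphism $A_\alpha\to\Z_3$ is a multiple of $\chi_\alpha$. As $\alpha$ is irrational, it follows that $\operatorname{Hom}(A_\alpha,\Z)=0$. Thus $A_\alpha$ is the intersection of the kernels of all homomorphisms $\check H^1(\Omega_\alpha)\to\Z$. A homeomorphism therefore induces an isomorphism $\Theta\colon A_\beta\to A_\alpha$.

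The class $w$ takes the value $\pm1$ on every supertile, so its value on an arc $J$ is $o(|J|)$, uniformly in $J$. The class $w+2z$ measures length. Hence $\Z w$ consists of exactly those classes in $A_\alpha$ which grow sublinearly along leaves. Homeomorphisms preserve this property, so $\Theta w=\pm w$.

The map $\Theta$ now induces an automorphism of the quotient by $\Z w$, which is $\Z[1/3]$. So $\Theta z=qw\pm3^kz$ with $q\in\Z[1/3]$ and $k\in\Z$. Comparing values at $w$ gives $\chi_\alpha\Theta=\pm\chi_\beta$, and evaluating at $z$ gives
\[ \beta\in\pm3^k\alpha+\Z[1/3]. \]
Adding an element of $\Z[1/3]$ changes only finitely many digits of an irrational $3$-adic number. The digits of $-1-\alpha$ are those of $\alpha$ with $0$ and $2$ exchanged. This proves (iii).
\end{proof}

Cohomology is strictly weaker on this family. If $\alpha$ is a transcendental $3$-adic unit, then exchanging $w$ and $z$ gives $A_\alpha\cong A_{1/\alpha}$, so $\Omega_\alpha$ and $\Omega_{1/\alpha}$ have isomorphic cohomology. They have different shapes, since $1/\alpha\notin\pm3^k\alpha+\Z[1/3]$.

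Theorem \ref{main} shows that in finite rank a tiling space is shape rigid exactly when it is thin. In infinite rank we have proved only that thin spaces are shape rigid, and we do not know whether the converse holds.

\begin{thebibliography}{99}\small
\bibitem{AM} J.~M. Aarts and M. Martens, Flows on one-dimensional spaces, \emph{Fund. Math.} 131 (1988).
\bibitem{AC} J. Almeida and A. Costa, A geometric interpretation of the Sch\"utzenberger group of a minimal subshift, arXiv:1507.06885.
\bibitem{AP} J.~E. Anderson and I.~F. Putnam, Topological invariants for substitution tilings and their associated $C^*$-algebras, \emph{Ergodic Theory Dynam. Systems} 18 (1998).
\bibitem{BD} M. Barge and B. Diamond, A complete invariant for the topology of one-dimensional substitution tiling spaces, \emph{Ergodic Theory Dynam. Systems} 21 (2001).
\bibitem{BJV} M. Barge, J. Jacklitch and G. Vago, Homeomorphisms of one-dimensional inverse limits with applications to substitution tilings, unstable manifolds, and tent maps, arXiv:math/9905197.
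\bibitem{BW} M. Barge and R.~F. Williams, Classification of Denjoy continua, \emph{Topology Appl.} 106 (2000).
\bibitem{CH1} A. Clark and J. Hunton, Tiling spaces, codimension one attractors and shape, arXiv:1105.0835.
\bibitem{CH2} A. Clark and J. Hunton, A complete invariant for flow equivalence, arXiv:2410.08104.
\bibitem{DM} T. Downarowicz and A. Maass, Finite-rank Bratteli--Vershik diagrams are expansive, \emph{Ergodic Theory Dynam. Systems} 28 (2008).
\bibitem{DOP} F. Durand, N. Ormes and S. Petite, Self-induced systems, \emph{J. Anal. Math.} 135 (2018); arXiv:1511.01320.
\bibitem{Fo} R.~J. Fokkink, \emph{The structure of trajectories}, PhD thesis, Delft, 1991.
\bibitem{GLS} F. G\"ahler, J. Liu and L. Sadun, Covers of tiling spaces, arXiv:2606.14276.
\bibitem{GM} F. G\"ahler and G.~R. Maloney, Cohomology of one-dimensional mixed substitution tiling spaces, \emph{Topology Appl.} 160 (2013).
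\bibitem{GGLS} F. Gheeraert, H. Goulet-Ouellet, J. Leroy and P. Stas, Stability properties for subgroups generated by return words, arXiv:2410.12534.
\bibitem{Gu} B. G\"unther, A compactum that cannot be an attractor of a self-map on a manifold, \emph{Proc. Amer. Math. Soc.} 120 (1994).
\bibitem{GS} B. G\"unther and J. Segal, Every attractor of a flow on a manifold has the shape of a finite polyhedron, \emph{Proc. Amer. Math. Soc.} 119 (1993).
\bibitem{Ka} H. Kato, Attractors in Euclidean spaces and shift maps on polyhedra, \emph{Houston J. Math.} 24 (1998).
\bibitem{MS} S. Marde\v{s}i\'c and J. Segal, \emph{Shape theory}, North-Holland, 1982.
\bibitem{Mu} J.~P. Mutanguha, The dynamics and geometry of free group endomorphisms, \emph{Adv. Math.} 384 (2021); arXiv:2005.11896.
\bibitem{Ru} D. Rust, An uncountable set of tiling spaces with distinct cohomology, \emph{Topology Appl.} 205 (2016).
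\bibitem{St} J.~R. Stallings, Topology of finite graphs, \emph{Invent. Math.} 71 (1983).
\bibitem{Su} F. Sugisaki, Toeplitz flows, ordered Bratteli diagrams and strong orbit equivalence, \emph{Ergodic Theory Dynam. Systems} 21 (2001).
\bibitem{Wi} R.~F. Williams, One-dimensional non-wandering sets, \emph{Topology} 6 (1967).
\end{thebibliography}

\end{document}
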